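\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cFut}{\check{\mathrm{F}}\mathrm{ut}}
\newcommand{\cmu}{\bm{\check{\mu}}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Tc}{T_{\mathrm{cpt}}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sF}{\mathsf{F}}

\title[$\mu$-character and $\mu$K-semistability]{A short route to the $\mu$-character and to $\mu$K-semistability of $\mu$-cscK manifolds}
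\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Inoue's paper on equivariant calculus and $\mu$K-stability, and of the convergence theorem on which they rest.
The proofs come from two observations.

First, every equivariant class of degree two is integral over the equivariant cohomology of a point.
The equivariant intersections of its powers therefore obey a linear recurrence.
This gives the convergence of exponential intersections on arbitrary schemes, and with it the $\mu$-analogue of the CM class.

Second, the $\mu$-scalar curvature appears when the usual Bergman expansion is transported along a holomorphic flow for the time $k^{-1}-\lambda/(4\pi k^2)$.
Donaldson's proof of K-semistability then applies to $\mu$-cscK metrics for every $\lambda\in\mathbb{R}$.
No Mabuchi functional, slope formula or semistable reduction is needed.
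\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polarized manifold with a cscK metric is K-semistable.
Donaldson's proof \cite{Don} bounds the mean weight of a test configuration in degree $k$ by its limit, up to an error $O(k^{-2})$.
This fixes the sign of the coefficient of $k^{-1}$, which is a negative multiple of the Donaldson--Futaki invariant.

Inoue's $\mu$-cscK metrics \cite{Ino1} include both cscK metrics and K\"ahler--Ricci solitons.
In \cite{Ino2} he defines the corresponding Futaki invariant by infinite series of equivariant intersections, proves that these series converge, and obtains two main theorems.
Theorem A says that $\mu$-cscK manifolds are $\mu$K-semistable.
Theorem B constructs a characteristic class of polarized families whose weight is the $\mu$-Futaki invariant.

We reprove the convergence and both theorems in their original generality.
Apart from textbook material and equivariant resolution of singularities, we quote three classical results, stated in section \ref{quoted}: finite generation of equivariant cohomology, equivariant Riemann--Roch, and the first two terms of the Bergman expansion.
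We use no theorem on weighted cscK metrics, and from \cite{Ino2} we quote only definitions.

\subsection{Backgrounds and key ingredients}

\subsubsection{Conventions}

Schemes are separated and of finite type over $\mathbb{C}$, and manifolds are connected.
Groups act on the right and are linear algebraic, as the definition of equivariant homology by finite dimensional approximation requires \cite{EG1}.
(Co)homology has real coefficients.
The space $NS_G(Y,\mathbb{R})\subset H^2_G(Y)$ is spanned by the first Chern classes of $G$-linearized line bundles, and $NS_G(Y,\mathbb{Q})$ is their rational span.

Let $T$ be a torus and $\ft$ the Lie algebra of its maximal compact subgroup $\Tc$.
We use the Cartan differential $d+i_{\xi^\#}$, where $\xi^\#$ is the vector field of $\xi\in\ft$, and so identify $H^*_T(\mathrm{pt})$ with the ring $S\ft^\vee$ of polynomials on $\ft$.
This is the choice $\hbar=1$ in \cite{Ino2}.
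The statements for other $\hbar$ follow on replacing $\xi$ by $\hbar\xi$.

\subsubsection{$\mu$-cscK metrics}

Let $\omega$ be a $\Tc$-invariant K\"ahler form with moment map $\mu$.
Fix $\lambda\in\mathbb{R}$ and $\xi\in\ft$, and put $\theta=\mu_\xi$, so that $i_{\xi^\#}\omega=-d\theta$.
We write
\[ s(\omega)=\mathrm{tr}_\omega\Ric(\omega),\quad \bar\Box\theta=-\mathrm{tr}_\omega(\sqrt{-1}\partial\bar\partial\theta),\quad |\partial\theta|^2=\mathrm{tr}_\omega(\sqrt{-1}\partial\theta\wedge\bar\partial\theta). \]
The metric is \textit{$\mu^\lambda_\xi$-cscK} if
\begin{equation}\label{scal}
s^\lambda_\xi(\omega):=s(\omega)+2\bar\Box\theta-|\partial\theta|^2-\lambda\theta
\end{equation}
is constant.
Adding a constant to $\theta$ does not affect this condition.

\subsubsection{Equivariant intersections}

Throughout, $B$ is a connected smooth $G$-variety on which $T$ acts trivially.
Let $\varpi:\cX\to B$ be proper and $T\times G$-equivariant.
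For a class $\alpha$ of even degree in the locally finite homology $H^{\mathrm{lf},T\times G}_*(\cX)$ and $\cL\in H^2_{T\times G}(\cX)$, the Poincar\'e dual of $\varpi_*(\alpha\frown\cL^k)$ is denoted by
\[ (\alpha.\cL^k)_B\in H^{\mathrm{even}}_{T\times G}(B)=S\ft^\vee\otimes H^{\mathrm{even}}_G(B). \]
We omit $\alpha$ if it is the fundamental class.
An element $u$ of this ring is a polynomial map $\xi\mapsto u(\xi)$.
Let $\D^q_\xi u\in H^{2q}_G(B)$ be $q!$ times the degree $2q$ part of $u(\xi)$, and let $\D_\xi=\D^1_\xi$.

A formal series $u$ of such classes is \textit{of class $\varepsilon^\infty$} if, for each $q$, the power series $\D^q_\xi u$ converges absolutely and uniformly near $\xi=0$ and its sum extends to a real analytic map on $\ft$.
The extension is again written $\D^q_\xi u$.
The basic series is $(\alpha.e^{\cL})_B=\sum_k(\alpha.\cL^k)_B/k!$.
If $B$ is a point and $G$ is trivial, its value at $\xi$ is written $(\alpha.e^{\cL};\xi)$.

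\subsubsection{First key ingredient: exponential growth}

\begin{thm}\label{conv}
For every $q$ and every compact set in $\ft\otimes\mathbb{C}$ there is a constant $R$ such that, on this set,
\[ \|\D^q_\xi(\alpha.\cL^k)_B\|\le R^{k+1}\qquad(k\ge0). \]
Hence, for every entire function $f$, the series $\D^q_\xi(\alpha.f(\cL))_B$ converges absolutely and uniformly on compact sets to an entire function of $\xi$.
\end{thm}

In \cite{Ino2} the convergence is proved for pure dimensional $\cX$ and for $\alpha$ of top degree or algebraic of codimension one.
That proof resolves $\cX$, pushes equivariant forms forward to currents on $B$, and shows that equivariant current homology is Hausdorff by a spectral sequence of topological vector spaces.
Ours is one paragraph of algebra and allows every $\alpha$.

\subsubsection{Second key ingredient: the Bergman function along a flow}

Let $Y$ be a projective $T$-manifold of dimension $m$ and $L$ an ample $T$-linearized $\mathbb{Q}$-line bundle.
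Let $h$ be a $\Tc$-invariant metric on $L$ whose equivariant first Chern form $\omega+\mu$ has $\omega>0$.
Put $\theta=\mu_\xi$ and $d\nu=e^\theta\omega^m/m!$.
In asymptotic statements, $k$ runs over the large multiples of a fixed, sufficiently divisible integer.

The \textit{exponent} of a $T$-eigensection $\sigma$ of $L^k$ is the value at $\xi$ of $c_{T,1}(\mathbb{C}\sigma)\in\ft^\vee$.
Let $(\sigma_i)$ be a basis of $H^0(Y,L^k)$ consisting of eigensections, orthonormal with respect to $h^k$ and $d\nu$, and let $a_i$ be the exponents.
Put
\begin{equation}\label{ci}
r_k=\frac1k-\frac{\lambda}{4\pi k^2},\qquad c_i=k^{-m}e^{r_ka_i},\qquad P_k=\sum_ic_i|\sigma_i|^2_{h^k}.
\end{equation}

\begin{prop}\label{flow}
In $C^2(Y)$ we have
\[ P_k=1+\frac{s^\lambda_\xi(\omega)}{4\pi k}+O(k^{-2}). \]
\end{prop}

Lahdili discovered that weighted scalar curvatures are coefficients of weighted Bergman expansions (see \cite{Lah}), and the proposition is a variant of his expansion.
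Twisting the Bergman function by an automorphism at distance $O(k^{-1})$ from the identity is a device of Sano--Tipler \cite{ST} for extremal metrics, and of Berman--Witt Nystr\"om \cite{BW} and Ioos \cite{Ioo} for solitons.
The point here is that for $\mu$-cscK metrics the whole expansion is Taylor's formula applied to the classical one, and that $\lambda$ is absorbed into the time $r_k$.

\subsubsection{Families, test configurations and the $\mu$-Futaki invariant}

A degree two class on a proper scheme is \textit{semiample} if its underlying ordinary class is a nonnegative combination of first Chern classes of globally generated line bundles.
It is moreover \textit{big} if its top power is positive on each irreducible component.

A \textit{family} $(\cX/B,\cL)$ is a proper flat $T\times G$-equivariant morphism with fibres of pure dimension $n$, together with a class $\cL\in NS_{T\times G}(\cX,\mathbb{R})$ which is semiample and big on the fibres.
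Equivariant families of polarized schemes are examples.
The relative canonical class $\kappa_{\cX/B}$ is recalled in section \ref{quoted}.
We use the following abbreviations, in which $\xi$ is usually suppressed:
\begin{align*}
\sV&=\D^0_\xi(e^{\cL})_B,& \sK&=\D^0_\xi(\kappa_{\cX/B}.e^{\cL})_B,& \sM&=\D^0_\xi(\cL.e^{\cL})_B&&\text{in }\mathbb{R},\\
\dot\sV&=\D_\xi(e^{\cL})_B,& \dot\sK&=\D_\xi(\kappa_{\cX/B}.e^{\cL})_B,& \dot\sM&=\D_\xi(\cL.e^{\cL})_B&&\text{in }H^2_G(B).
\end{align*}

A \textit{$T$-equivariant test configuration} of $(X,L)$ is a projective family over $B=\mathbb{A}^1$, with $G=\Gm$ acting by scaling and $\cL\in NS_{T\times\Gm}(\cX,\mathbb{Q})$, which is equivariantly identified with $(X,L)\times\Gm$ away from the origin.
Gluing in the trivial family at infinity gives a family $(\bX/\mathbb{P}^1,\bL)$.
The gluing can be done with linearized $\mathbb{Q}$-line bundles: represent $\cL$ by one, and represent $L$ by its restriction to $\cX_1=X$.

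By Lemma \ref{natural} below, $\sV,\sK,\sM$ are then the numbers $(e^L;\xi)$, $(\kappa_X.e^L;\xi)$, $(L.e^L;\xi)$.
We also need the $T$-equivariant intersections on the total space,
\[ \bar\sV=(e^{\bL};\xi),\qquad\bar\sK=(\kappa_{\bX/\mathbb{P}^1}.e^{\bL};\xi),\qquad\bar\sM=(\bL.e^{\bL};\xi). \]

\begin{defin}[\cite{Ino2}]
The \textit{$\mu$-Futaki invariant} is
\begin{equation}\label{fut}
\cFut^\lambda_\xi(\cX,\cL)=2\pi\frac{\bar\sK\sV-\sK\bar\sV}{\sV^2}+\lambda\Big(\frac{\bar\sM\sV-\sM\bar\sV}{\sV^2}-\frac{\bar\sV}{\sV}\Big).
\end{equation}
\end{defin}

\subsection{Main results}

\subsubsection{$\mu$K-semistability}

\begin{thmA}[Inoue]
Let $\lambda\in\mathbb{R}$ and $\xi\in\ft$.
If a $T$-polarized manifold $(X,L)$ has a $\mu^\lambda_\xi$-cscK metric in $c_1(L)$, then $\cFut^\lambda_\xi(\cX,\cL)\ge0$ for every $T$-equivariant test configuration of $(X,L)$.
\end{thmA}

The proof in \cite{Ino2} passes by semistable reduction to smooth test configurations with reduced central fibre, and then quotes Lahdili \cite{Lah}.
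Lahdili's theorem combines a lower bound for the weighted Mabuchi functional, obtained by quantization, with a Chen--Tian formula and a slope formula.
A second route \cite{Ino3,Ino4}, for $\lambda\le0$, uses the monotonicity of Perelman's entropy along weak geodesics.
Stronger stability statements, for more general weights, are proved in \cite{AJL,BJ} by pluripotential theory.

We instead follow the plan of Donaldson \cite{Don}.
If $w_i$ are the weights of a smooth ample test configuration in degree $k$, and $c_i$ are as in \eqref{ci}, we show
\[ \frac{\bar\sV}{\sV}-\frac{\cFut^\lambda_\xi(\cX,\cL)}{4\pi k}+O(k^{-2})\;=\;\frac{\sum_ic_iw_i}{k\sum_ic_i}\;\le\;\frac{\bar\sV}{\sV}+O(k^{-2}). \]
The equality is Proposition \ref{flow} integrated over $X$ and over $\bX$.
The inequality uses the same proposition and one integration by parts.
No limit towards the central fibre is taken, so that fibre need not be reduced.

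\subsubsection{The $\mu$-character of a family}

The \textit{$\mu$-character} is the formal series
\[ \cmu^\lambda_{T\times G}(\cX/B,\cL)=2\pi\frac{(\kappa_{\cX/B}.e^{\cL})_B}{(e^{\cL})_B}+\lambda\Big(\frac{(\cL.e^{\cL})_B}{(e^{\cL})_B}-\log(e^{\cL})_B\Big). \]

\begin{thmB}[Inoue]
The $\mu$-character of a family is of class $\varepsilon^\infty$.
Its derivative $\D_\xi\cmu^\lambda_{T\times G}(\cX/B,\cL)$ lies in $NS_G(B,\mathbb{R})$ and has the following properties.
\begin{enumerate}
\item Naturality: let $\varphi:G'\to G$ be a homomorphism, $f:B'\to B$ a $G'$-equivariant morphism from a smooth $G'$-variety, and $(\cX'/B',\cL')$ the base change. Then
\[ \D_\xi\cmu^\lambda_{T\times G'}(\cX'/B',\cL')=f^*\varphi^\#\D_\xi\cmu^\lambda_{T\times G}(\cX/B,\cL). \]
\item $\mu$-Futaki invariant: for a $T$-equivariant test configuration,
\[ \D_\xi\cmu^\lambda_{T\times\Gm}(\cX/\mathbb{A}^1,\cL)=-\cFut^\lambda_\xi(\cX,\cL)\,\bm{x}, \]
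where $\bm{x}=c_1(\cO(-1))\in H^2(\mathbb{C}P^\infty)=H^2_{\Gm}(\mathbb{A}^1)$.
\item CM line bundle: if $(X,L)$ is a fibre, then for every $\lambda$,
\[ \D_0\cmu^\lambda_{T\times G}(\cX/B,\cL)=\frac{2\pi}{(L^n)}\,c_{G,1}(\mathrm{CM}(\cX/B,\cL)). \]
\item Regularity: the class depends real analytically on $\xi\in\ft$.
\end{enumerate}
\end{thmB}

The difficult part of the original proof is the convergence, now supplied by Theorem \ref{conv}.
Working in a finite dimensional algebra also makes separate Leibniz and chain rules unnecessary.
The short Riemann--Roch and localization arguments for (1)--(3) follow the ideas of \cite{Ino2}, and we include them in full.
For Fano families, Apsley \cite{Aps} has constructed a weighted CM class as a numerical class, by polynomial approximation of the weight.

\section{Preliminaries}

\subsection{Notations and sign conventions}

\subsubsection*{$\bullet$ The generator $\bm{x}$}

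The class $\bm{x}$ is the first Chern class of the representation of weight $-1$, which is spanned by the coordinate function $z$ of $\mathbb{A}^1$.
The space $H^2_{\Gm}(\mathbb{P}^1)$ has the basis $\bm{x},[0]$.
The bundle $\cO([0])$ has the frame $1$ at infinity and the frame $z^{-1}$ on $\mathbb{A}^1$, so $[0]|_\infty=0$ and $[0]|_{\mathbb{A}^1}=-\bm{x}$.
Thus for $u\in H^2_{\Gm}(\mathbb{P}^1)$,
\begin{equation}\label{loc}
u|_\infty=0\quad\Longrightarrow\quad u|_{\mathbb{A}^1}=-(\deg u)\,\bm{x}.
\end{equation}

\subsubsection*{$\bullet$ Equivariant Chern forms}

See \cite[Chapter 7]{BGV} for the Cartan model.
Put $d^c=(\partial-\bar\partial)/(4\pi\sqrt{-1})$, so that $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.
On an $m$-dimensional $T$-manifold $Y$, define the real vector field $W=-J\xi^\#/4\pi$.
It satisfies $Wf=d^cf(\xi^\#)$, and its flow lies in $T$.

Let $h$ be a $\Tc$-invariant metric, not necessarily positive, on a linearized $\mathbb{Q}$-line bundle $L$.
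Let $\omega+\mu$ be its equivariant first Chern form and $\theta=\mu_\xi$.
For an invariant function $\psi$, the pair $(\omega,\theta)$ belonging to $he^{-\psi}$ is
\begin{equation}\label{change}
(\omega+dd^c\psi,\ \theta+W\psi).
\end{equation}
Let $\sigma$ be an eigensection of $L^k$ with exponent $a$.
Off its zeros, the metric on $L^k$ for which $\sigma$ has length one has the pair $(0,a)$.
So \eqref{change} gives
\begin{equation}\label{PL}
W\log|\sigma|^2_{h^k}=a-k\theta.
\end{equation}
Contracting the identity $d^cf\wedge\omega^m=0$ with $\xi^\#$ gives
\begin{equation}\label{contract}
(Wf)\,\omega^m=m\,d\theta\wedge d^cf\wedge\omega^{m-1}.
\end{equation}
In particular $2\pi W\theta=|\partial\theta|^2$ when $\omega$ is K\"ahler.

\subsubsection*{$\bullet$ Intersections as integrals}

For compact $Y$, equivariant intersections are integrals of Cartan representatives.
For any representative $\omega+\mu$ of $L$, with $d\nu=e^\theta\omega^m/m!$, we therefore have
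\begin{equation}\label{int}
(e^L;\xi)=\int_Yd\nu,\qquad(L.e^L;\xi)=\int_Y(m+\theta)\,d\nu.
\end{equation}
If $\omega$ is K\"ahler, then $\Ric(\omega)+\bar\Box\mu$ represents $-2\pi K_Y$, so that $-2\pi(K_Y.e^L;\xi)=\int_Y(s(\omega)+\bar\Box\theta)\,d\nu$.
The function $(\bar\Box\theta-|\partial\theta|^2)e^\theta=\bar\Box e^\theta$ has integral zero.
Hence
\begin{equation}\label{total}
-\int_Ys^\lambda_\xi(\omega)\,d\nu=2\pi(K_Y.e^L;\xi)+\lambda\big((L.e^L;\xi)-m\,(e^L;\xi)\big).
\end{equation}

\subsection{Three classical theorems}\label{quoted}

Let $\Gamma$ be a linear algebraic group.

\begin{thm}[Venkov, Quillen {\cite[\S2]{Qui}}]\label{finite}
The ring $H^*_\Gamma(\mathrm{pt})$ is a finitely generated $\mathbb{R}$-algebra, concentrated in even degrees.
For every $\Gamma$-scheme $Y$, $H^*_\Gamma(Y)$ is a finitely generated module over it.
\end{thm}

For connected $\Gamma$, the second assertion holds because $H^*(Y)$ is finite dimensional, so the page $E_2=H^*_\Gamma(\mathrm{pt})\otimes H^*(Y)$ of the Serre spectral sequence is already a noetherian module.
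In general one takes invariants under the finite group of components.

\begin{thm}[Riemann--Roch {\cite{EG2}, \cite[\S18.3]{Ful}}]\label{RR}
There are homomorphisms $\tau_Y$ from the Grothendieck group of $\Gamma$-equivariant coherent sheaves on a $\Gamma$-scheme $Y$ to $\prod_jH^{\mathrm{lf},\Gamma}_{2j}(Y)$, with the following properties.
\begin{enumerate}
\item[(a)] They commute with proper pushforward.
\item[(b)] $\tau_Y(E\otimes\mathcal{F})=\tau_Y(\mathcal{F})\frown\mathrm{ch}(E)$ for an equivariant vector bundle $E$.
\item[(c)] If $\dim\operatorname{supp}\mathcal{F}\le j$, then $\tau_Y(\mathcal{F})$ is the class of the effective $j$-cycle of $\mathcal{F}$ plus terms of degree less than $2j$.
\item[(d)] $\tau_Y(\cO_Y)=[Y]\frown\mathrm{Td}(Y)$ for smooth $Y$.
\end{enumerate}
\end{thm}

For pure dimensional $Y$, the class $\kappa_Y$ is defined by $\tau_Y(\cO_Y)=[Y]-\frac12\kappa_Y+\cdots$.
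It equals $K_Y$ if $Y$ is smooth.
For a family one puts $\kappa_{\cX/B}=\kappa_{\cX}-[\cX]\frown\varpi^*K_B$.

\begin{thm}[Tian, Catlin, Zelditch, Lu, Wang; see {\cite[Theorems 4.1.1, 4.1.2]{MM}}]\label{bergman}
Let $(L,h)$ be a Hermitian $\mathbb{Q}$-line bundle with positive first Chern form $\omega$ on an $m$-dimensional projective manifold $Y$, and let $\theta$ be any smooth real function.
If $(\sigma_i)$ is an orthonormal basis of $H^0(Y,L^k)$ for $h^k$ and $e^\theta\omega^m/m!$, then in $C^2(Y)$,
\[ \rho_k:=k^{-m}\sum_i|\sigma_i|^2_{h^k}=e^{-\theta}\Big(1+\frac{s(\omega)+2\bar\Box\theta}{4\pi k}+O(k^{-2})\Big). \]
\end{thm}

This is the expansion for $L^k\otimes E$, where $E$ is the trivial line bundle with metric $e^\theta$.
The case of a $\mathbb{Q}$-line bundle follows by rescaling.

\section{Proofs of the main results}

\subsection{Convergence of equivariant intersections}

Let $\Lambda_q=\bigoplus_{j\le q}H^{2j}_G(B)$, regarded as a quotient algebra of $H^{\mathrm{even}}_G(B)$.
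It is commutative and finite dimensional.

\begin{proof}[Proof of Theorem \ref{conv}]
By Theorem \ref{finite}, $H^*_{T\times G}(\cX)$ is a noetherian module over $H^*_{T\times G}(\mathrm{pt})$.
The submodules generated by $1,\cL,\dots,\cL^j$ therefore stabilize, so there is a relation
\[ \cL^r=\sum_{j<r}b_j\cL^j,\qquad b_j\in H^*_{T\times G}(\mathrm{pt}). \]
By the projection formula, the classes $u_k=(\alpha.\cL^k)_B$ satisfy $u_{k+r}=\sum_{j<r}b_ju_{k+j}$.
Evaluation at $\xi$ is a ring homomorphism to $\Lambda_q\otimes\mathbb{C}$.
For $\xi$ in a compact set, the finitely many elements $b_j(\xi),u_j(\xi)$ with $j<r$ are bounded.
Hence $\|u_{k+r}(\xi)\|\le C\max_{j<r}\|u_{k+j}(\xi)\|$ with $C$ independent of $k$ and $\xi$, and the estimate follows by induction.
\end{proof}

\begin{lem}\label{positive}
Let $Z$ be a pure dimensional proper $T$-scheme and let $L\in H^2_T(Z)$ be semiample.
Then $(e^L;\xi)\ge0$ for $\xi\in\ft$, with strict inequality if $L$ is big.
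\end{lem}

\begin{proof}
The class $[Z]$ is a positive combination of the classes of the components.
By equivariant resolution and the projection formula, we may assume that $Z$ is a manifold.
The ordinary class of $L$ contains a semipositive form $\omega$, which we make invariant by averaging.
If $\omega_0+\mu_0$ is a Cartan representative of $L$, then $\omega=\omega_0+d\beta$ with $\beta$ invariant.
Adding $(d+i_{\xi^\#})\beta$ gives a representative with $2$-form $\omega$, and \eqref{int} applies.
\end{proof}

\subsection{The $\mu$-character and its derivative}

\begin{lem}\label{natural}
For a family, the classes $(\cL^j)_B$ and $(\kappa_{\cX/B}.\cL^j)_B$ commute with the operation $f^*\varphi^\#$ of Theorem B (1).
Their images under $\D_\xi$ lie in $NS_G(B,\mathbb{R})$.
\end{lem}

\begin{proof}
These classes are polynomial in $\cL$, and the classes of linearized line bundles are Zariski dense in $NS_{T\times G}(\cX,\mathbb{R})$.
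So let $\cL$ be a linearized line bundle.
As $B$ is smooth, $E_k=\sum_i(-1)^i[R^i\varpi_*\cL^{\otimes k}]$ is a virtual equivariant vector bundle \cite{Tho}.
Theorem \ref{RR} gives
\[ \mathrm{ch}(E_k)=\big((\tau_{\cX}(\cO_{\cX})\frown\varpi^*\mathrm{Td}(B)^{-1}).e^{k\cL}\big)_B. \]
The part of degree $2p$ is thus a polynomial in $k$ of the form
\begin{equation}\label{ch}
\mathrm{ch}_p(E_k)=\frac{(\cL^{n+p})_B}{(n+p)!}\,k^{n+p}-\frac{(\kappa_{\cX/B}.\cL^{n+p-1})_B}{2\,(n+p-1)!}\,k^{n+p-1}+\cdots.
\end{equation}
The classes of the lemma which do not occur here vanish for degree reasons, so it suffices to prove both assertions for $\mathrm{ch}_p(E_k)$.

The first holds because $\varpi$ is flat, so that the derived direct image of $\cL^{\otimes k}$ commutes with any base change.
For the second, $T$ acts trivially on $B$, so $E_k$ is a finite sum $\sum_\chi\mathbb{C}_\chi\otimes E_{k,\chi}$, with characters $\chi$ of $T$ and virtual $G$-bundles $E_{k,\chi}$.
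Hence $\D_\xi\mathrm{ch}_p(E_k)$ is a real combination of the classes $c_{G,1}(\det E_{k,\chi})$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{conv}, the three series $(e^{\cL})_B$, $(\kappa_{\cX/B}.e^{\cL})_B$ and $(\cL.e^{\cL})_B$ are the Taylor series of real analytic maps $\ft\to\Lambda_q$.
By Lemma \ref{natural}, their scalar parts $\sV,\sK,\sM$ can be computed on any fibre, and $\sV>0$ by Lemma \ref{positive}.
An element of $\Lambda_q$ is its scalar part plus a nilpotent element, so inversion and the logarithm are real analytic wherever the scalar part is positive.
The formula defining $\cmu^\lambda$ therefore gives a real analytic map $\ft\to\Lambda_q$, whose Taylor series at $0$ is the image of the formal series $\cmu^\lambda$.
Thus $\cmu^\lambda$ is of class $\varepsilon^\infty$ and (4) holds.

In $\Lambda_1$ the ideal $H^2_G(B)$ has square zero, so
\begin{equation}\label{Dmu}
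\D_\xi\cmu^\lambda=2\pi\frac{\dot\sK\sV-\sK\dot\sV}{\sV^2}+\lambda\Big(\frac{\dot\sM\sV-\sM\dot\sV}{\sV^2}-\frac{\dot\sV}{\sV}\Big).
\end{equation}
Lemma \ref{natural} now gives (1).
It also shows that this class lies in $NS_G(B,\mathbb{R})$, which is closed in the finite dimensional space $H^2_G(B)$.

(2) Let $\sF$ be one of $\sV,\sK,\sM$, and form $\dot\sF\in H^2_{\Gm}(\mathbb{P}^1)$ for the family $(\bX/\mathbb{P}^1,\bL)$.
Its degree is $\bar\sF$, since pushforwards compose.
The group $\Gm$ acts trivially on the polarized fibre at infinity.
By Lemma \ref{natural}, $\dot\sF|_\infty$ therefore comes from $H^2(\mathrm{pt})=0$ through $\Gm\to\{1\}$.
So $\dot\sF|_{\mathbb{A}^1}=-\bar\sF\,\bm{x}$ by \eqref{loc}.
Now compare \eqref{Dmu} with \eqref{fut}.

(3) Evaluation at $\xi=0$ forgets $T$.
There $\sM=n\sV$ and $\dot\sM=(n+1)\dot\sV$, so the coefficient of $\lambda$ in \eqref{Dmu} vanishes.
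For a line bundle $\cL$, write $c_{G,1}(\det E_k)=\sum_{j\le n+1}\binom kj\ell_j$; the $\ell_j$ are the classes of the Knudsen--Mumford line bundles.
By definition (\cite{PT}, with the normalization of \cite{Ino2}),
\[ c_{G,1}(\mathrm{CM})=n\ell_{n+1}-2\ell_n-\frac{n}{n+1}\frac{(\kappa_X.L^{n-1})}{(L^n)}\,\ell_{n+1}. \]
Formula \eqref{ch} with $p=1$ gives $\ell_{n+1}=(n+1)!\,\dot\sV$ and $n\ell_{n+1}-2\ell_n=n!\,\dot\sK$.
Since $\sV=(L^n)/n!$ and $\sK=(\kappa_X.L^{n-1})/(n-1)!$, we obtain
\[ c_{G,1}(\mathrm{CM})=n!\Big(\dot\sK-\frac{\sK}{\sV}\dot\sV\Big)=\frac{(L^n)}{2\pi}\,\D_0\cmu^\lambda. \]
The CM class is extended to rational and real $\cL$ by homogeneity and continuity, which preserve this identity.
\end{proof}

\subsection{$\mu$K-semistability}

\subsubsection{The Bergman function along the flow}

\begin{proof}[Proof of Proposition \ref{flow}]
Let $\gamma_r$ be the flow of $W$.
Integrating \eqref{PL} along it gives
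\[ e^{ra_i}|\sigma_i|^2=(|\sigma_i|^2\circ\gamma_r)\,\exp\Big(k\int_0^r\theta\circ\gamma_v\,dv\Big). \]
This also holds on the zero set of $\sigma_i$, which is invariant.
Take $r=r_k$ and sum over $i$.
Theorem \ref{bergman} and Taylor's formula give, in $C^2$,
\begin{align*}
\log P_k&=\log(\rho_k\circ\gamma_{r_k})+k\int_0^{r_k}\theta\circ\gamma_v\,dv\\
&=\Big(-\theta-\frac{W\theta}{k}+\frac{s(\omega)+2\bar\Box\theta}{4\pi k}\Big)+\Big(\theta-\frac{\lambda\theta}{4\pi k}+\frac{W\theta}{2k}\Big)+O(k^{-2}).
\end{align*}
Since $2\pi W\theta=|\partial\theta|^2$, this equals $s^\lambda_\xi(\omega)/(4\pi k)+O(k^{-2})$ by \eqref{scal}.
\end{proof}

We have $\int_YP_k\,d\nu=\sum_ic_i$.
So \eqref{total} gives, for every $T$-polarized manifold $(Y,L)$,
\begin{equation}\label{trace}
\sum_ic_i=(e^L;\xi)-\frac{2\pi(K_Y.e^L;\xi)+\lambda\big((L.e^L;\xi)-m\,(e^L;\xi)\big)}{4\pi k}+O(k^{-2}).
\end{equation}

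\subsubsection{Reduction to a smooth total space}

From now on $(X,L)$ is a $T$-polarized manifold of dimension $n$.
The next lemma is the familiar argument of \cite{BHJ,DR,Ino2}, without the base change.

\begin{lem}\label{reduce}
It suffices to prove Theorem A when $\bX$ is smooth and $\bL$ is ample.
\end{lem}

\begin{proof}
By flatness $\bX$ is integral.
Let $Y$ be an equivariant resolution of the graph of $\bX\dashrightarrow X\times\mathbb{P}^1$, obtained by blowing up in the central fibre.
Let $f:Y\to\bX$ and $g:Y\to X\times\mathbb{P}^1$ be the projections.

The sheaves $R^if_*\cO_Y$ with $i>0$ are supported in codimension at least two, and $f_*\cO_Y/\cO_{\bX}$ is supported on $\cX_0$.
By Theorem \ref{RR} (a) and (c), $f_*\kappa_Y=\kappa_{\bX}-2[D]$ for an effective invariant $n$-cycle $D$ on $\cX_0$.
Hence passing to $(Y,f^*\bL)$ preserves $\bar\sV$ and $\bar\sM$ and subtracts $2([D].e^{\bL};\xi)$ from $\bar\sK$.
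By Lemma \ref{positive}, the expression \eqref{fut} does not increase.

Let $H$ be a relatively ample divisor on $Y|_{\mathbb{A}^1}$.
Then $E=g^*g_*H-H$ is supported in the central fibre, hence invariant, and $-E$ is $g$-ample.
So $\mathcal{A}=g^*p_X^*L-\delta E$ is ample over $\mathbb{P}^1$ for small rational $\delta>0$.
Since $f^*\bL$ is nef on the fibres, $(1-\epsilon)f^*\bL+\epsilon\mathcal{A}$ is relatively ample for rational $0<\epsilon<1$, and it defines a test configuration of $(X,L)$.
The expression \eqref{fut} is continuous at $\epsilon=0$, because its terms are integrals over $Y$ of Cartan forms depending continuously on $\epsilon$.
We may thus assume that $\bX$ is smooth and $\bL$ is relatively ample.

Finally, $\bL+c[\cX_0]$ is ample for large integers $c$.
As a $T$-equivariant class, $[\cX_0]$ equals $[\cX_1]$ and has square zero.
So this twist adds $c\,(\sV,\sK,\sM+\sV)$ to $(\bar\sV,\bar\sK,\bar\sM)$, and \eqref{fut} is unchanged.
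\end{proof}

\subsubsection{The $\mu$-Futaki invariant from the mean weight}

Assume that $\bX$ is smooth and $\bL$ is an ample linearized $\mathbb{Q}$-line bundle.
Fix an invariant metric $h$ on $L$ with K\"ahler form $\omega$.

The $\mathbb{C}[z]$-module $H^0(\cX,\cL^k)$ is finitely generated, torsion free and graded by the characters of $T\times\Gm$.
It therefore has a homogeneous basis.
Over $X\times\Gm$ this basis has the form $z^{-w_i}\sigma_i$, where $w_i\in\mathbb{Z}$ and $(\sigma_i)$ is a $T$-eigenbasis of $H^0(X,L^k)$.
We have $|w_i|\le Ck$, because the algebra $\bigoplus_kH^0(\cX,\cL^k)/(z)$ is finitely generated.

We may add to $\sigma_i$ a multiple of any other $\sigma_j$ with the same $T$-character and $w_j\ge w_i$.
Distinct $T$-eigenspaces are orthogonal.
By Gram--Schmidt in order of decreasing $w_i$, we may thus take $(\sigma_i)$ orthonormal for $h^k$ and $d\nu$.
Let $c_i$ and $P_k$ be as in \eqref{ci} for $Y=X$.

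\begin{prop}\label{mean}
We have
\[ \frac{\sum_ic_iw_i}{k\sum_ic_i}=\frac{\bar\sV}{\sV}-\frac{\cFut^\lambda_\xi(\cX,\cL)}{4\pi k}+O(k^{-2}). \]
\end{prop}

\begin{proof}
The $\sigma_i$ are a frame of $\varpi_*\bL^k$ near infinity, so $\varpi_*\bL^k=\bigoplus_i\mathbb{C}\sigma_i\otimes\cO(w_i)$.
Serre vanishing forces $w_i\ge-1$.
As a $T$-module, $H^0(\bX,\bL^k)$ is therefore $\bigoplus_i(\mathbb{C}\sigma_i)^{\oplus(w_i+1)}$.
Also $(K_{\bX}.e^{\bL};\xi)=\bar\sK-2\sV$.
Applying \eqref{trace} to $X$ and to $\bX$, we get
\begin{align*}
\sum_ic_i&=\sV-\frac{2\pi\sK+\lambda(\sM-n\sV)}{4\pi k}+O(k^{-2}),\\
\sum_ic_i\frac{w_i+1}{k}&=\bar\sV+\frac{\sV}{k}-\frac{2\pi\bar\sK+\lambda(\bar\sM-(n+1)\bar\sV)}{4\pi k}+O(k^{-2}).
\end{align*}
Subtract $k^{-1}$ times the first line from the second, which removes $\sV/k$, and divide by the first line.
The constant term is $\bar\sV/\sV$, and the coefficient of $-1/(4\pi k)$ is
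\[ \frac{2\pi\bar\sK+\lambda(\bar\sM-(n+1)\bar\sV)}{\sV}-\frac{\bar\sV\,\big(2\pi\sK+\lambda(\sM-n\sV)\big)}{\sV^2}. \]
This is \eqref{fut}.
\end{proof}

\subsubsection{An upper bound for the mean weight}

For $t\in\mathbb{R}$ put
\[ \phi_t=\frac1k\log\sum_ic_ie^{tw_i}|\sigma_i|^2_{h^k}. \]
From here on a dot denotes $\partial/\partial t$.
The next inequality is a weighted form of Donaldson's estimate for the Chow weight \cite{Don}.
The identity \eqref{second} in its proof is the known second variation of the weighted Monge--Amp\`ere energy (cf.\ \cite{BW}).

\begin{prop}\label{chow}
We have
\[ \int_X\dot\phi_0\,e^{\theta+W\phi_0}\frac{(\omega+dd^c\phi_0)^n}{n!}\le\bar\sV. \]
\end{prop}

\begin{proof}
Choose a smooth function $\beta(t)$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$.
Put
\[ \psi_t=\beta(t)\phi_t,\quad\omega_t=\omega+dd^c\psi_t,\quad\theta_t=\theta+W\psi_t,\quad I(t)=\int_X\dot\psi_t\,e^{\theta_t}\frac{\omega_t^n}{n!}. \]
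Then $I(-1)=0$, and we must show $I(0)\le\bar\sV$.
By \eqref{contract},
\[ \frac{\partial}{\partial t}(e^{\theta_t}\omega_t^n)=n\,d\big(e^{\theta_t}d^c\dot\psi_t\wedge\omega_t^{n-1}\big). \]
Integration by parts on $X$ gives
\begin{equation}\label{second}
I'(t)=\frac1{n!}\int_Xe^{\theta_t}Q_t,\qquad Q_t:=\ddot\psi_t\,\omega_t^n-n\,d\dot\psi_t\wedge d^c\dot\psi_t\wedge\omega_t^{n-1}.
\end{equation}

Now set $t=-\log|z|^2$ and regard $he^{-\psi_t}$ as a metric on $\bL$ over $X\times\Gm$.
For $t\le-1$ it is the pullback of $h$.
For $t\ge0$ its $k$-th power is the Fubini--Study metric of the sections $\sqrt{c_i}\,z^{-w_i}\sigma_i$, which generate $\cL^k$ on $\cX$.
Hence it extends to a smooth $\Tc$-invariant metric on $\bL$, whose first Chern form $\Omega$ is semipositive over $\{|z|\le1\}$.

Let $\Theta$ be the Hamiltonian of $\xi$ for this metric.
Over $X\times\Gm$ we have $\Theta=\theta_t$ and
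\[ \Omega=\omega_t+d\dot\psi_t\wedge d^ct+dt\wedge d^c\dot\psi_t+\ddot\psi_t\,dt\wedge d^ct, \]
where $d\dot\psi_t$ and $d^c\dot\psi_t$ are taken along $X$.
Therefore $\Omega^{n+1}=(n+1)\,Q_t\wedge dt\wedge d^ct$.
The measure $dt\wedge d^ct$ on $\Gm$ pushes forward to Lebesgue measure in $t$.
So \eqref{int} and \eqref{second} give
\[ \bar\sV=\int_{\bX}e^\Theta\frac{\Omega^{n+1}}{(n+1)!}\ge\int_{\{|z|\ge1\}}e^\Theta\frac{\Omega^{n+1}}{(n+1)!}=\int_{-1}^0I'(t)\,dt=I(0).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{reduce} we may work in the setting above.
By the $\partial\bar\partial$-lemma and averaging, choose $h$ so that $\omega$ is the given $\mu^\lambda_\xi$-cscK metric.

Proposition \ref{flow} shows that $\phi_0=k^{-1}\log P_k$ is $O(k^{-2})$ in $C^2$.
The function
\[ \dot\phi_0=\frac{1}{kP_k}\sum_ic_iw_i|\sigma_i|^2_{h^k} \]
is an average of the numbers $w_i/k$, so it is bounded independently of $k$.
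Proposition \ref{chow} therefore gives $\int_X\dot\phi_0\,d\nu\le\bar\sV+O(k^{-2})$.

Since $s^\lambda_\xi(\omega)$ is constant, $P_k$ differs by $O(k^{-2})$ from a constant tending to $1$.
As the $\sigma_i$ have unit norm,
\[ \frac{\sum_ic_iw_i}{k\sum_ic_i}=\frac{\int_X\dot\phi_0P_k\,d\nu}{\int_XP_k\,d\nu}=\frac1{\sV}\int_X\dot\phi_0\,d\nu+O(k^{-2})\le\frac{\bar\sV}{\sV}+O(k^{-2}). \]
By Proposition \ref{mean}, $\cFut^\lambda_\xi(\cX,\cL)\ge-C/k$ for a constant $C$.
Letting $k\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{Ino4}

\bibitem[AJL]{AJL} V. Apostolov, S. Jubert, A. Lahdili, \textit{Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki metrics}, arXiv:2104.09709.

\bibitem[Aps]{Aps} D. Apsley, \textit{Positivity of the CM line bundle on weighted K-moduli spaces}, arXiv:2612.37453.

\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne, \textit{Heat kernels and Dirac operators}, Springer, 1992.

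\bibitem[BW]{BW} R. Berman, D. Witt Nystr\"om, \textit{Complex optimal transport and the pluripotential theory of K\"ahler--Ricci solitons}, arXiv:1401.8264.

\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson, \textit{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017), 743--841.

\bibitem[BJ]{BJ} S. Boucksom, M. Jonsson, \textit{On the Yau--Tian--Donaldson conjecture for weighted cscK metrics}, arXiv:2509.15016.

\bibitem[DR]{DR} R. Dervan, J. Ross, \textit{K-stability for K\"ahler manifolds}, Math. Res. Lett. 24 (2017), 689--739.

\bibitem[Don]{Don} S. K. Donaldson, \textit{Lower bounds on the Calabi functional}, J. Differential Geom. 70 (2005), 453--472.

\bibitem[EG1]{EG1} D. Edidin, W. Graham, \textit{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[EG2]{EG2} D. Edidin, W. Graham, \textit{Riemann--Roch for equivariant Chow groups}, Duke Math. J. 102 (2000), 567--594.

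\bibitem[Ful]{Ful} W. Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Ino1]{Ino1} E. Inoue, \textit{Constant $\mu$-scalar curvature K\"ahler metric -- formulation and foundational results}, arXiv:1902.00664.

\bibitem[Ino2]{Ino2} E. Inoue, \textit{Equivariant calculus on $\mu$-character and $\mu$K-stability of polarized schemes}, arXiv:2004.06393.

\bibitem[Ino3]{Ino3} E. Inoue, \textit{Entropies in $\mu$-framework of canonical metrics and K-stability, I}, arXiv:2101.11197.

\bibitem[Ino4]{Ino4} E. Inoue, \textit{Entropies in $\mu$-framework of canonical metrics and K-stability, II}, arXiv:2202.12168.

\bibitem[Ioo]{Ioo} L. Ioos, \textit{Balanced metrics for K\"ahler--Ricci solitons and quantized Futaki invariants}, arXiv:2101.10974.

\bibitem[Lah]{Lah} A. Lahdili, \textit{K\"ahler metrics with constant weighted scalar curvature and weighted K-stability}, Proc. Lond. Math. Soc. 119 (2019), 1065--1114.

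\bibitem[MM]{MM} X. Ma, G. Marinescu, \textit{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem[PT]{PT} S. T. Paul, G. Tian, \textit{CM stability and the generalized Futaki invariant I}, arXiv:math/0605278.

\bibitem[Qui]{Qui} D. Quillen, \textit{The spectrum of an equivariant cohomology ring: I}, Ann. of Math. 94 (1971), 549--572.

\bibitem[ST]{ST} Y. Sano, C. Tipler, \textit{Extremal metrics and lower bound of the modified K-energy}, arXiv:1211.5585.

\bibitem[Tho]{Tho} R. W. Thomason, \textit{Algebraic K-theory of group scheme actions}, in Algebraic topology and algebraic K-theory, Ann. of Math. Stud. 113 (1987), 539--563.

\end{thebibliography}

\end{document}
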